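\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[Convergence rate for nonconventional sums]
{A short proof of the almost optimal convergence rate in the nonconventional CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short, self-contained proof of Hafouta's bound $CN^{-1/2}\ln^2(N+1)$
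in the central limit theorem for the sums
$S_N=\sum_{n=1}^N(F(\xi_n,\xi_{2n},\dots,\xi_{\ell n})-\bar F)$, where $F$ is
bounded and H\"older continuous and $\{\xi_n\}$ is exponentially well
approximated by an exponentially $\phi$-mixing family of $\sigma$-algebras.
The proof uses one decoupling inequality and an expansion of Stein's identity
over pairs of summands. It also shows that $\bbE S_N^2=D^2N+O(1)$ and gives the
same bound for the normalization by $\sqrt N$, in place of the earlier
$C_\epsilon N^{-1/2+\epsilon}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
By the Berry--Esseen theorem, the distribution function of a standardized sum
of $N$ independent, identically distributed random variables with three moments
is uniformly within $O(N^{-1/2})$ of the standard normal distribution function
$\Phi$. Stein \cite{St} introduced his method to obtain estimates of this kind
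for dependent summands. For stationary sequences with exponential strong mixing,
Tikhomirov \cite{Ti} used a Fourier version of it to reach the same rate up to
a factor $\ln^2N$.

Nonconventional sums $S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$
take their name from the ergodic averages in \cite{Fu}. Their summands form
neither a stationary nor a mixing sequence, since, for example, the $n$-th and
the $2n$-th summands both involve $\xi_{2n}$. Central limit theorems (CLT) for
such sums are due to Kifer \cite{Ki1} and to Kifer and Varadhan \cite{KV}.
Hafouta and Kifer \cite{HK1} derived the rate $N^{-1/10}\ln(N+1)$ from a
martingale approximation. Hafouta \cite{Ha} then proved that, when
$D^2=\lim N^{-1}\bbE S_N^2$ is positive,
\begin{equation}\label{intro}
\sup_{x\in\bbR}\Big|P\Big(S_N\leq x\sqrt{\bbE S_N^2}\Big)-\Phi(x)\Big|
\leq CN^{-\frac12}\ln^2(N+1),
\end{equation}
together with the rate $N^{-1/2+\epsilon}$ for $N^{-1/2}S_N$. See also
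Chapter~1 of \cite{HK2}, and see \cite{HL} for recent estimates in the
Wasserstein metric $W_2$.

The proof in \cite{Ha} replaces $S_N$ by an approximating sum, normalizes it
anew and applies a general theorem on dependency neighborhoods (see \cite{Rin}).
Three remainders then have to be bounded. One of them is the variance of a
double sum, and it requires correlations of four summands and a count of the
pairs of neighborhoods at each given distance. The convergence rate of
$N^{-1}\bbE S_N^2$ and the higher moment bounds for $S_N$ are taken from
\cite{KV}, \cite{Ki2} and \cite{HK1}.

Our purpose is to prove the full theorem of \cite{Ha} without any of these
steps, and without quoting any limit theorem. We work with $S_N$ itself and
expand Stein's identity over pairs of summands. The only combinatorial fact
needed in this expansion is that each summand has $O(\ln N)$ neighbors, and both
normalizations are treated by the same computation. The asymptotics of
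$\bbE S_N^2$ come from the observation that its increments are periodic up to an
exponentially small error.

The tools we combine are known. The neighborhoods of logarithmic size, and the
idea of decoupling interlaced sets of times, come from \cite{Ha}. The decoupling
inequality is a version of a classical one \cite{VR,Eb}. The expansion over pairs
goes back to Barbour, Karo\'nski and Ruci\'nski \cite{BKR}, and was used for
non-smooth test functions in \cite{Ra} and \cite{Fa}. For exact dependency graphs
it appears in nearly our form in Janisch \cite{Ja}. Bounding the Kolmogorov
distance by a fraction of itself, as in Lemma~\ref{stein}, is a standard device
(see \cite{RR,CR}). That the variance is carried by the pairs $(n,m)$ near the
lines $in=jm$ is already used in \cite{KV}.

Our hypotheses are those of \cite{Ha}, so all the examples given there are
covered. They include bounded functions of stationary Doeblin Markov chains, and
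H\"older observables of mixing subshifts of finite type, hyperbolic
diffeomorphisms and expanding maps with Gibbs measures.

\section{Preliminaries and main results}\label{sec2}
Let $\{\xi_n,\,n\geq0\}$ be an $\bbR^\wp$-valued process on a probability space
$(\Omega,\cF,P)$. Let $\cF_{k,l}\subset\cF$, $-\infty\leq k\leq l\leq\infty$, be
$\sigma$-algebras which increase with the interval $[k,l]$. Put
\[
\phi(n)=\sup\big\{|P(B|A)-P(B)|:\ k\in\bbZ,\ A\in\cF_{-\infty,k},\
B\in\cF_{k+n,\infty},\ P(A)>0\big\}
\]
and
\[
\xi_{t,r}=\bbE[\xi_t|\cF_{t-r,t+r}],\qquad
\beta_\infty(r)=\sup_{t\geq0}\|\xi_t-\xi_{t,r}\|_{L^\infty}.
\]
Stationarity is required only of the one- and two-dimensional distributions:
\begin{equation}\label{stat}
\xi_n\text{ has law }\mu\quad\text{and}\quad(\xi_n,\xi_m)\text{ has law }\mu_{m-n}.
\end{equation}
Let $\ell\geq1$, $M>0$, $\kappa\in(0,1]$, and let $F:(\bbR^\wp)^\ell\to\bbR$ be a
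Borel function with $|F|\leq M$. After subtracting a constant we assume that
\begin{equation}\label{cent}
\bar F=\int F(x_1,\dots,x_\ell)\,d\mu(x_1)\cdots d\mu(x_\ell)=0.
\end{equation}
We write
\[
F_n=F(\xi_n,\xi_{2n},\dots,\xi_{\ell n}),\qquad S_N=\sum_{n=1}^NF_n,\qquad
s_N=\sqrt{\bbE S_N^2}.
\]

\begin{assumption}\label{ass}
For some $d>0$ and $c\in(0,1)$ we have $\phi(n)+\beta_\infty(n)^\kappa\leq dc^n$
for all $n\geq1$. In addition, one of the following holds:
\begin{itemize}
\item[(a)] $|F(x)-F(y)|\leq M\sum_{i=1}^\ell|x_i-y_i|^\kappa$ for all $x,y$;
\item[(b)] $\beta_\infty(r_0)=0$ for some $r_0$.
\end{itemize}
\end{assumption}

Throughout the paper $C$ and $C_1$ denote positive constants which depend only on
$\ell$, $c$ and $d$, and in case (b) also on $r_0$. The value of $C$ may change
from line to line.

\begin{theorem}\label{var}
Under Assumption \ref{ass} the limit $D^2=\lim_{N\to\infty}N^{-1}s_N^2$ exists,
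and for all $N\geq1$,
\[
|s_N^2-D^2N|\leq C_1M^2.
\]
\end{theorem}

The corresponding bound in \cite{Ha} is $C_1M^2N^{1/2}$. A criterion for
$D^2>0$, which we do not need, is given in \cite{HK1}.

Denote by $\cL(X)$ the law of $X$, by $\cN(0,\sigma^2)$ the centered normal law
with variance $\sigma^2$, and by $d_K$ the uniform distance between distribution
functions. The main result is the following.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $D^2>0$. Put $\rho=M/D$ and
$Z_N=S_N/s_N$ (or $Z_N=N^{-1/2}S_N$ if $s_N=0$). Then for all $N\geq1$,
\begin{align}
d_K(\cL(Z_N),\cN(0,1))&\leq C\max(1,\rho^3)N^{-\frac12}\ln^2(N+1),\label{main1}\\
d_K(\cL(N^{-\frac12}S_N),\cN(0,D^2))&\leq C\max(1,\rho^3)N^{-\frac12}\ln^2(N+1).
\label{main2}
\end{align}
\end{theorem}

This contains the main theorem of \cite{Ha}, where \eqref{main2} is stated with
$c_\epsilon N^{\epsilon}$, for any $\epsilon>0$, in place of $C\ln^2(N+1)$.

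Here is the plan of the proof. Lemma \ref{stein} reduces the theorem to an
estimate of $\bbE[f'(W)-Wf(W)]$, for the normalized sum $W$, by the oscillation
of $f'$ near $W$. Expanding $\bbE[Wf(W)]$ produces a sum over pairs of
neighboring summands. If we delete from $W$ the neighbors of both members of a
pair, what is left is almost independent of the pair, by Corollary \ref{cov}. The
deletion moves $W$ by only $O(N^{-1/2}\ln N)$, so its cost is an oscillation of
the required kind.

\section{Auxiliary results}\label{sec3}
We start with the form of Stein's method that we need.

\begin{lemma}\label{stein}
Let $\bbE|W|\leq2$, $\delta>0$ and $\alpha,K\geq0$. For $f\in C^1(\bbR)$ put
$\omega_f=\sup_{|t|\leq\delta}|f'(W+t)-f'(W)|$. Suppose that
\[
|\bbE[f'(W)-Wf(W)]|\leq\alpha+K\,\bbE\omega_f
\]
whenever $|f|\leq2$ and $|f'|\leq2$. Then
$\Delta:=d_K(\cL(W),\cN(0,1))\leq2\alpha+(24K+2)\delta$.
\end{lemma}

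\begin{proof}
Let $\ve=(4K+1)\delta$ and $z\in\bbR$. Let $h$ equal $1$ on $(-\infty,z]$, equal
$0$ on $[z+\ve,\infty)$ and be linear in between, and put $\bar h=\int h\,d\Phi$.
The function
\[
f(w)=e^{w^2/2}\int_{-\infty}^w(h(x)-\bar h)e^{-x^2/2}dx
=-e^{w^2/2}\int_w^\infty(h(x)-\bar h)e^{-x^2/2}dx
\]
solves $f'(w)-wf(w)=h(w)-\bar h$. It satisfies
$|f(w)|\leq\int_0^\infty e^{-|w|y-y^2/2}dy\leq\min(2,|w|^{-1})$, and hence
$|f'|\leq2$. Since
\[
f'(w+t)-f'(w)=tf(w+t)+w\big(f(w+t)-f(w)\big)+h(w+t)-h(w),
\]
we have
\[
\omega_f\leq2\delta(1+|W|)+\frac\delta\ve\,\bbI\{z-\delta<W\leq z+\ve+\delta\}.
\]
The last event has probability at most
$2\Delta+(\ve+2\delta)/\sqrt{2\pi}\leq2\Delta+2\ve$. Thus
$\bbE\omega_f\leq8\delta+2\delta\Delta/\ve$, and the hypothesis gives
\[
|\bbE h(W)-\bar h|\leq\alpha+8K\delta+\Delta/2.
\]
Now $P(W\leq z)\leq\bbE h(W)\leq P(W\leq z+\ve)$, while $\bar h$ is within $\ve$
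of both $\Phi(z)$ and $\Phi(z+\ve)$. As $z$ is arbitrary,
$\Delta\leq\ve+\alpha+8K\delta+\Delta/2$, which is the assertion.
\end{proof}

From now on Assumption \ref{ass} is in force and $\theta=c^{1/3}$. Dividing $F$
by $M$, we may and do take $M=1$. To treat cases (a) and (b) together, define for
$x,y\in\bbR^\wp$
\[
|x-y|_*=|x-y|^\kappa\ \text{ in case (a)},\qquad
|x-y|_*=\bbI\{x\neq y\}\ \text{ in case (b)}.
\]
In case (b), $\xi_{t,r}=\xi_t$ almost surely for $r\geq r_0$. So in both cases,
for all $r\geq1$,
\begin{equation}\label{star}
|F(x)-F(y)|\leq2\sum_{i=1}^\ell|x_i-y_i|_*\qquad\text{and}\qquad
|\xi_t-\xi_{t,r}|_*\leq Cc^r\ \text{ a.s.}
\end{equation}

For a finite set $T\subset\bbN$ and a Borel function $H:(\bbR^\wp)^T\to\bbR$ let
$\xi_T=(\xi_t)_{t\in T}$ and
\[
\|H\|=\sup|H|+\sup_{x\neq y}\frac{|H(x)-H(y)|}{\max_{t\in T}|x_t-y_t|_*}.
\]
We say that $Y=H(\xi_T)$ \emph{lives on} $T$, and we write $\|Y\|$ for $\|H\|$;
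the function $H$ will always be evident. This norm does not change when $T$ is
enlarged. It is submultiplicative, and
$\|\psi(Y)\|\leq\sup|\psi|+\operatorname{Lip}(\psi)\|Y\|$ for $\psi:\bbR\to\bbR$.
The summand $F_n$ lives on $T_n=\{n,2n,\dots,\ell n\}$, and $\|F_n\|\leq1+2\ell$.

\begin{lemma}\label{dec}
Let $g>0$ and $T=B_1\cup\dots\cup B_p$, where $\min B_k-\max B_{k-1}\geq g$ for
$2\leq k\leq p$. Let $\tilde\xi_T$ be a random vector whose blocks
$\tilde\xi_{B_k}$ are independent and have the same laws as the $\xi_{B_k}$. Then
\[
|\bbE H(\xi_T)-\bbE H(\tilde\xi_T)|\leq Cp\,\theta^g\|H\|.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $g<3$, so let $r=\lfloor g/3\rfloor\geq1$. Put
$U_k=(\xi_{t,r})_{t\in B_k}$ and take independent copies
$(\tilde\xi_{B_k},\tilde U_k)$ of the pairs $(\xi_{B_k},U_k)$. By \eqref{star},
replacing all $\xi_{B_k}$ by $U_k$ and all $\tilde\xi_{B_k}$ by $\tilde U_k$
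changes each expectation by at most $Cc^r\|H\|$. It therefore suffices to show
that the total variation distance between the law of $(U_1,\dots,U_p)$ and the
product of the laws of the $U_k$ is at most $(p-1)\phi(r)$.

With $b=\max B_{k-1}$, the vector $V=(U_1,\dots,U_{k-1})$ is
$\cF_{-\infty,b+r}$-measurable and $U_k$ is $\cF_{b+2r,\infty}$-measurable. If
$G=\bigcup_iG_i\times G_i'$ is a finite union of Borel rectangles with disjoint
$G_i$'s, then
\[
\big|\cL(V,U_k)(G)-(\cL(V)\times\cL(U_k))(G)\big|
\leq\sum_iP(V\in G_i)\,\phi(r)\leq\phi(r).
\]
Such sets form an algebra generating the Borel sets, so the bound holds for every
Borel $G$ by the monotone class theorem. Applying this for $k=p,p-1,\dots,2$
completes the proof.
\end{proof}

\begin{corollary}\label{cov}
\textup{(i)} $|\bbE F_n|\leq C\theta^n$ for all $n\geq1$.

\textup{(ii)} If $Y$ and $Y'$ live on sets $T$ and $T'$ at distance at least
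$g>0$ from each other, then
\[
|\Cov(Y,Y')|\leq C\,|T\cup T'|\,\theta^g\,\|Y\|\,\|Y'\|.
\]
\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{dec} to the blocks $\{n\},\dots,\{\ell n\}$ and use
\eqref{cent}. For (ii), cut $T\cup T'$ into blocks at every gap of length at
least $g$. Each block lies in $T$ or in $T'$, so $Y$ and $Y'$ become independent
when $\xi$ is replaced by $\tilde\xi$. Now apply Lemma \ref{dec} to $YY'$, $Y$
and $Y'$.
\end{proof}

\section{Convergence rate in the nonconventional CLT}\label{sec4}

\subsection*{Proof of Theorem \ref{var}}
Let $L=\ell!$, $\eta=1/(4\ell^2)$, $\Lambda=\{i/j:1\leq i\leq j\leq\ell\}$,
$s_0=0$ and
\[
v_k=s_k^2-s_{k-1}^2=\bbE F_k^2+2\sum_{m<k}\bbE F_kF_m.
\]
We claim that
\begin{equation}\label{per}
|v_{n+L}-v_n|\leq Cn\theta^{\eta n},\qquad n\geq1.
\end{equation}
Fix $n$ and let $k\in\{n,n+L\}$. Call $m\in\{1,\dots,k\}$ \emph{resonant} if
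$m=\lambda k+u$ with $\lambda\in\Lambda$ and $|u|\leq\eta n$. If $m$ is not
resonant, then $|ik-jm|>\eta n$ for all $1\leq i,j\leq\ell$ (for $i>j$ this holds
because $m\leq k$). Hence $|\bbE F_kF_m|\leq C\theta^{\eta n}$ by
Corollary~\ref{cov}.

Let $m=\lambda k+u$ be resonant, and let $b\leq\ell$ be the denominator of
$\lambda$. Each $ik$ is a multiple of $k/b$, and each $jm$ is within $k/(4\ell)$
of the multiple $j\lambda k$ of $k/b$. Group the points of $T_k\cup T_m$
according to these multiples. Different groups are at least
$k/(2\ell)\geq\eta n$ apart. The points $ik$ and $jm$ share a group exactly when
$i=j\lambda$, and then $jm-ik=ju$. All the other points are alone in their
groups. So by \eqref{stat} the laws of the groups are determined by
$(\lambda,u)$, and Lemma \ref{dec} gives
\[
|\bbE F_kF_m-\gamma(\lambda,u)|\leq C\theta^{\eta n}
\]
with a number $\gamma(\lambda,u)$ which does not depend on $k$.

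The points of $\Lambda$ lie in $[1/\ell,1]$ and are at least $\ell^{-2}$ apart.
Therefore the resonant $m$'s correspond bijectively to the pairs $(\lambda,u)$
with $|u|\leq\eta n$, $\lambda k+u\in\bbZ$, and $u\leq0$ if $\lambda=1$. The term
$m=k$ corresponds to $(1,0)$. Since $\lambda L\in\bbZ$, this set of pairs is the
same for $k=n$ and for $k=n+L$. The numbers $\gamma(\lambda,u)$ thus cancel in
$v_{n+L}-v_n$, and \eqref{per} follows.

Put $w_N=s_{N+L}^2-s_N^2$, so that $w_n-w_{n-1}=v_{n+L}-v_n$. By \eqref{per},
$w_N$ has a limit, which we denote by $LD^2$, and
\[
\sum_{N\geq0}|w_N-LD^2|\leq\sum_{n\geq1}n|v_{n+L}-v_n|\leq C.
\]
In particular $|D^2|\leq C$, because $0\leq w_0\leq L^2$. The differences
$e_N=s_N^2-D^2N$ are then bounded by $C$ for $0\leq N<L$, and they satisfy
$e_{N+L}-e_N=w_N-LD^2$. Hence $|e_N|\leq C_1$ for all $N$. \qed

\subsection*{Proof of Theorem \ref{main}}
We may take $C_1\geq1$. If $D^2N<2C_1$, then $\rho N^{-1/2}>(2C_1)^{-1/2}$ and
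both estimates follow from $d_K\leq1$. So assume that $D^2N\geq2C_1$. Let $s$ be
either $s_N$ or $D\sqrt N$, and put $X_n=F_n/s$ and $W=\sum_{n=1}^NX_n$. By
Theorem \ref{var} and Corollary \ref{cov}(i),
\begin{equation}\label{norm}
s^2\geq\frac{D^2N}2\geq1,\qquad|\bbE W^2-1|\leq\frac{C_1}{s^2}\leq1,\qquad
\sum_{n=1}^N|\bbE X_n|\leq\frac Cs.
\end{equation}

Let $g$ be the least positive integer with $\theta^g\leq N^{-4}$. For
$1\leq n,m\leq N$ define
\begin{gather*}
A_n=\{1\leq k\leq N:\ |in-jk|<g\text{ for some }1\leq i,j\leq\ell\},\\
W_n=\sum_{k\notin A_n}X_k,\qquad W_{nm}=\sum_{k\notin A_n\cup A_m}X_k,
\end{gather*}
where $k$ runs over $\{1,\dots,N\}$. Each pair $(i,j)$ contributes fewer than
$2g$ elements to $A_n$, so
\[
|A_n|\leq a:=2\ell^2g\leq C\ln(N+1).
\]

We verify the hypothesis of Lemma \ref{stein} with $\delta=3a/s$. Let
$f\in C^1(\bbR)$ satisfy $|f|\leq2$ and $|f'|\leq2$. As $f'$ need not be
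Lipschitz, we use the difference quotient $\psi(w)=s\,(f(w+1/s)-f(w))$, for which
$|\psi|\leq2$ and $\operatorname{Lip}(\psi)\leq4s$. Put
\[
Q_n=\int_0^1f'\big(W_n+t(W-W_n)\big)\,dt,\qquad R_{nm}=\psi(W_{nm}).
\]
Since $|W-W_n|\leq a/s$ and $|W-W_{nm}|\leq2a/s$, both $Q_n$ and $R_{nm}$ are
averages of $f'$ over points within $\delta$ of $W$. Therefore
\begin{equation}\label{osc}
|Q_n-f'(W)|\leq\omega_f\qquad\text{and}\qquad|R_{nm}-f'(W)|\leq\omega_f.
\end{equation}

By the definition of the sets $A_n$, the variable $f(W_n)$ lives on a set at
distance at least $g$ from $T_n$, and $R_{nm}$ lives on a set at distance at
least $g$ from $T_n\cup T_m$. Both have norm at most $CN$, because
$\|W_n\|,\|W_{nm}\|\leq CN/s$. At most $\ell N$ times are involved altogether, so
Corollary \ref{cov}(ii) yields, for all $n,m$ and all $k\notin A_n$,
\begin{equation}\label{small}
|\Cov(X_n,f(W_n))|+|\Cov(X_nX_m,R_{nm})|+|\Cov(X_n,X_k)|\leq\frac C{N^2s}.
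\end{equation}

Now $f(W)=f(W_n)+Q_n\sum_{m\in A_n}X_m$, and so
\[
\bbE[Wf(W)]=\sum_{n=1}^N\bbE[X_nf(W_n)]+\sum_{n=1}^N\sum_{m\in A_n}\bbE[X_nX_mQ_n].
\]
By \eqref{norm} and \eqref{small}, the first sum is at most $C/s$ in absolute
value. For the terms of the second sum we write
\begin{multline*}
\bbE[X_nX_mQ_n]-\bbE[X_nX_m]\,\bbE f'(W)\\
=\bbE[X_nX_m(Q_n-R_{nm})]+\Cov(X_nX_m,R_{nm})+\bbE[X_nX_m]\,\bbE[R_{nm}-f'(W)].
\end{multline*}
By \eqref{osc} and \eqref{small}, this is at most
$3s^{-2}\bbE\omega_f+C/(N^2s)$ in absolute value. Moreover, \eqref{norm} and
\eqref{small} give
\[
\Big|1-\sum_{n=1}^N\sum_{m\in A_n}\bbE[X_nX_m]\Big|
\leq|1-\bbE W^2|+\sum_{n=1}^N\sum_{k\notin A_n}|\bbE[X_nX_k]|\leq\frac Cs.
\]
There are at most $\min(Na,N^2)$ pairs $(n,m)$ with $m\in A_n$. Summing over
them, we get
\[
|\bbE[f'(W)-Wf(W)]|\leq\frac Cs+\frac{3Na}{s^2}\,\bbE\omega_f.
\]
Since $\bbE|W|\leq2$ by \eqref{norm}, Lemma \ref{stein} applies and shows that
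\begin{equation}\label{final}
d_K(\cL(W),\cN(0,1))\leq C\Big(\frac as+\frac{Na^2}{s^3}\Big).
\end{equation}
As $s\geq D\sqrt{N/2}$ and $\rho=1/D$, the right-hand side is at most
$C(\rho+\rho^3)N^{-1/2}\ln^2(N+1)$. The choice $s=s_N$ gives \eqref{main1}, and
the choice $s=D\sqrt N$ gives \eqref{main2}. \qed

\subsection{Extensions}
\subsubsection*{Absolute regularity}
The coefficient $\phi(r)$ entered only in Lemma \ref{dec}, as a bound on the total
variation distance between a joint law and the product of its two marginals. Both
theorems therefore remain true with the smaller coefficient of absolute
regularity in its place.

\subsubsection*{Nonlinear indexes}
Let $q_1,\dots,q_\ell:\bbN\to\bbN$ be any injective functions. Let
$S_N=\sum_{n=1}^NF(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$ have variance
$\sigma_N^2>0$. Then Assumption~\ref{ass} alone, without \eqref{stat} or
\eqref{cent}, implies that
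\[
d_K\big(\cL((S_N-\bbE S_N)/\sigma_N),\cN(0,1)\big)
\leq CM^3N\sigma_N^{-3}\ln^2(N+1).
\]
To see this, scale $F$ so that $M=1/2$, center each summand and take
$s=\sigma_N$. The bound is trivial if $s<1$. Otherwise define $A_n$ by the
condition $|q_i(n)-q_j(k)|<g$, so that $|A_n|\leq a$ by injectivity.
Corollary~\ref{cov}(ii) uses no stationarity, and now $\bbE X_n=0$ and
$\bbE W^2=1$, so the proof of \eqref{final} applies unchanged. The same corollary
gives $s^2\leq Na+C$, and hence the first term in \eqref{final} is at most $C$
times the second.

\end{document}
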